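# On the continued fractions of the powers of an algebraic number

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\alpha>1$ be a real algebraic number, and let $\|\cdot\|$ denote the distance to the nearest integer. In 1957, Mahler [13] proved that, if $\alpha$ is rational but not an integer, then $\|\alpha^n\|>e^{-\varepsilon n}$ for every $\varepsilon>0$ and every large $n$. This is essentially a statement about the first partial quotient of $\alpha^n$. Mendès France [14, 15] went on to ask about the following ones. Pourchet showed that the length of the continued fraction of such a rational power tends to infinity (see [8]). Corvaja and Zannier [7] extended Mahler's inequality to every algebraic $\alpha$ none of whose powers is a Pisot number. They also determined the quadratic $\alpha$ for which the period length of $\alpha^n$ tends to infinity. Extensions to linear combinations of powers are given in [10, 16].

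One expects much more: apart from the obvious exceptions, the partial quotients of $\alpha^n$ should look random. The results just quoted say very little about their arrangement. For instance, they do not prevent the continued fraction of $(3+\sqrt2)^n$ from beginning, for infinitely many $n$, with the first $n$ letters of the Thue–Morse word on $\{1,2\}$. We are thus led to ask for which $\alpha$ the continued fraction of $\alpha^n$ can begin in a simple way.

For a *fixed* algebraic number of degree at least three, long repetitions among the partial quotients were studied by Adamczewski and Bugeaud [1] and excluded in general by Bugeaud [4]. Recently, Bugeaud [5] treated the analogous question for the binary digits of $3^n$. At the end of that paper he announces results on continued fractions of rational numbers composed of finitely many given primes. We know of no such result for the powers of a general algebraic number. The difficulty is that $\alpha^n$ is now a moving target whose height exceeds that of the blocks under study, and whose conjugates move as well.

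We answer the question for every algebraic $\alpha$ and, more generally, for every power sum. Under a necessary and sufficient condition, there is a $\delta>0$ such that, up to denominator $e^{\delta n}$, every partial quotient and every repeated block has size $e^{o(n)}$. The result is ineffective, and in general it concerns only this initial part of the expansion. We do not prove that the partial quotients are unbounded.

The two main theorems are stated in Section 2, and Section 3 describes their consequences. Sections 4 and 5 contain the proofs.

## 2. Non-repetition theorems for power sums

Let $\xi=[a_0;a_1,a_2,\ldots]$ be a real number with convergents $p_k/q_k$. Its *tails* are the numbers
$$t_k=[0;a_{k+1},a_{k+2},\ldots]\qquad(k\ge0).$$
If $\xi$ is rational, we use its shorter expansion, and its last tail is $0$. For a finite word $U$ of positive integers, let $q(U)$ be the denominator of $[0;U]$. If $U$ occurs immediately after both the indices $k$ and $l$, then
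$$|t_k-t_l|\le q(U)^{-2}.\tag{1}$$
Also, $a_{l+1}\le 1/t_l$. Hence lower bounds for the tails and for their differences exclude large partial quotients and long repetitions.

A *power sum* is a sequence $\varphi(n)=c_1\alpha_1^n+\cdots+c_r\alpha_r^n$, where the coefficients $c_i$ and the distinct *roots* $\alpha_i$ are non-zero algebraic numbers.

**Theorem 1.** *For a real-valued power sum $\varphi$, the following are equivalent.*

(i) *There is no arithmetic progression along which $\varphi(n)$ converges modulo one to a rational or quadratic number.*

(ii) *There exists $\delta>0$ such that, for every $\varepsilon>0$ and every sufficiently large $n$, the tails of $\varphi(n)$ satisfy*
$$t_l>e^{-\varepsilon n}\qquad\text{and}\qquad |t_k-t_l|>e^{-\varepsilon n}\quad(0\le k<l)\tag{2}$$
*for every $l\ge0$ with $q_l\le e^{\delta n}$.*

No dominant root is required, and the roots may be complex. The number $\delta$ is computable and does not depend on $\varepsilon$. For constant $\varphi$, the statement is a form of the criterion of [4].

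For rational roots of the simplest kind, the whole expansion is accessible. We write $H(u)$ for the maximum of the numerator and the denominator of a positive rational number $u$.

**Theorem 2.** *Let $\theta\ne0$ be a real algebraic number, $S$ a finite set of primes, and $\varepsilon>0$. There are only finitely many triples $(u,k,l)$, with $u\ge1$ a rational $S$-unit and $0\le k<l$, such that the tails of $\theta u$ satisfy*
$$0<|t_k-t_l|<(H(u)\,q_l)^{-\varepsilon}.$$

Thus, every block occurring twice in the continued fraction of $(3/2)^n$ has length $o(n)$. Theorem 2 is by far the easier of the two results. Its case $\theta=1$ is close to the statements announced in [5].

## 3. Applications to the powers of an algebraic number

### 3.1. Rational approximation

We count the integers greater than $1$ among the Pisot numbers. The Main Theorem of [7] gives, outside explicit exceptions, the bound $\|q\alpha^n\|>q^{-d-\varepsilon}e^{-\varepsilon n}$, where $d$ is the degree of $\alpha^n$. For $d\ge2$, this shows that a partial quotient is $e^{o(n)}$ only as long as the preceding denominator is itself $e^{o(n)}$. In an exponential range, we can replace $d$ by $1$.

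**Theorem 3.** *Let $\alpha>1$ be a real algebraic number. There exists $\delta>0$ with the following property. Let $\varepsilon>0$, and let $n$ be sufficiently large and such that $\alpha^n$ is not a Pisot number. Then the tails of $\alpha^n$ satisfy* (2) *whenever $q_l\le e^{\delta n}$, and*
$$\|q\alpha^n\|>q^{-1}e^{-\varepsilon n}\qquad(1\le q\le e^{\delta n}).$$

The exponent of $q$ is best possible, by Dirichlet's theorem. Pisot powers must be excluded, since they are exponentially close to integers.

### 3.2. Block complexity

An infinite word has *linear complexity* if, for some $\kappa$ and every $k\ge1$, it contains at most $\kappa k$ distinct blocks of length $k$. Periodic, Sturmian and automatic words have this property [2].

**Problem.** *For which algebraic $\alpha>1$ can the partial quotients of $\alpha^n$ follow a given word of linear complexity for $\gg n$ steps, for infinitely many $n$?*

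By the next result, this never happens unless a power of $\alpha$ is a Pisot number. Along the Pisot powers it does not happen either: there the expansion stops at once, or $a_1$ or $a_2$ tends to infinity.

**Theorem 4.** *Let $\xi_n=\varphi(n)$, where $\varphi$ satisfies* (i). *Alternatively, let $\xi_n=\alpha^n$, with $\alpha$ and $n$ as in Theorem 3.*

(a) *For every $M\ge1$ there exists $c>0$ such that the following holds for every $\varepsilon>0$ and every large $n$. If the first $\lfloor cn\rfloor$ partial quotients $a_1,a_2,\ldots$ of $\xi_n$ are at most $M$, then no block of length $\lceil\varepsilon n\rceil$ occurs twice among them.*

(b) *Let $\eta$ be an irrational number whose sequence of partial quotients has linear complexity. Then $\|\xi_n-\eta\|>e^{-\varepsilon n}$ for every $\varepsilon>0$ and every large $n$.*

Assertion (b) extends the inequality of Mahler and Corvaja–Zannier to an uncountable family of shifts $\eta$.

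### 3.3. Compression

We use a standard variant of the complexity of Lempel and Ziv [11]. Cut the word $a_1a_2\ldots$ of $\xi$ into consecutive pieces. Each piece must be a single letter, or must have another occurrence starting further to the left. Overlaps are allowed, and the last piece may be infinite. Let $z(\xi)$ be the least possible number of pieces. It is finite precisely when $\xi$ is rational or quadratic.

**Theorem 5.** *Let $\alpha>1$ be rational or quadratic. Then $z(\alpha^n)$ tends to infinity as $n$ runs through the integers for which $\alpha^n$ is neither a rational integer nor a unit.*

For a rational number, $z$ is at most the length of the expansion. If $\alpha^n$ is quadratic and $n$ is large, then $\alpha^n$ is far from its conjugate, so its third complete quotient is reduced. Hence $z(\alpha^n)$ is at most the period length plus $3$. Theorem 5 therefore strengthens both Pourchet's theorem and the growth of the period proved in [7]. The exceptions are necessary, since a large quadratic unit has the form $[\overline{t}\,]$ or $[t-1;\overline{1,t-2}\,]$.

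## 4. Proofs of Theorems 1 and 2

We normalize the absolute values of a number field so that the product formula holds and $h(y)=\sum_v\log^+|y|_v$ is the absolute logarithmic height. The projective height of a vector $\mathbf x$ is denoted by $H(\mathbf x)$. Our main tool is the Subspace Theorem (see [3, Chapter 7]).

**Theorem A (Schmidt, Schlickewei).** *Let $K$ be a number field, and $S$ a finite set of places containing the archimedean ones. Let $N\ge2$. For $v\in S$, let $L_{v,1},\ldots,L_{v,N}$ be independent linear forms in $N$ variables, with coefficients in $K_v$ that are algebraic over $K$. For every $\varepsilon>0$, the non-zero $S$-integral solutions of*
$$\prod_{v\in S}\prod_{i=1}^N|L_{v,i}(\mathbf x)|_v<H(\mathbf x)^{-\varepsilon}$$
*lie in finitely many proper subspaces of $K^N$.*

For $N=1$, the product on the left is bounded below by a positive constant. This replaces Theorem A in dimension one throughout.

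For a real number $\xi$ and a matrix $\gamma=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$, put
$$\ell_1=B+(A-D)\xi-C\xi^2,\qquad \ell_2=A-C\xi,\qquad \ell_3=D+C\xi,\qquad \ell_4=C.$$
These forms have determinant $\pm1$. Given $0\le k<l$, put
$$M_j=\begin{pmatrix}p_j&p_{j-1}\\ q_j&q_{j-1}\end{pmatrix},\qquad (b_1,b_2,b_3,b_4)=\Bigl(\frac1{q_kq_l},\ \frac{q_k}{q_l},\ \frac{q_l}{q_k},\ q_kq_l\Bigr).$$
The $b_i$ are non-decreasing and have product $1$. The idea of applying Theorem A to the four entries of $M_lM_k^{-1}$ comes from [1, 4].

**Lemma 1.** *The lattice of integer $2\times2$ matrices has a basis whose elements satisfy $|\ell_i|\le b_i$ for all $i$. The matrix $\gamma=M_lM_k^{-1}$ satisfies $C\neq0$, $|\ell_i|\le2b_i$ for all $i$, and*
$$\tfrac14\,|t_k-t_l|\,b_1\le|\ell_1|\le|t_k-t_l|\,b_1.$$

**Proof.** Put $\rho_j=p_j-q_j\xi$. Then $\rho_j=-t_j\rho_{j-1}$ and $1/(2q_j)\le|\rho_{j-1}|\le1/q_j$. For any matrix $E$, the values of the forms at $M_lEM_k^{-1}$ are given by
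$$\begin{pmatrix}\ell_2&\ell_1\\ \ell_4&\ell_3\end{pmatrix}=\pm\begin{pmatrix}\rho_l&\rho_{l-1}\\ q_l&q_{l-1}\end{pmatrix}E\begin{pmatrix}q_{k-1}&-\rho_{k-1}\\ -q_k&\rho_k\end{pmatrix}.$$
The four matrix units $E$ give the required basis. For the identity matrix, we get $|\ell_i|\le 2b_i$ and $\ell_1=\pm\rho_{k-1}\rho_{l-1}(t_k-t_l)$. Finally, $C\ne0$ because the reduced fractions $q_{k-1}/q_k$ and $q_{l-1}/q_l$ are distinct. ∎

We begin with the simpler theorem.

**Proof of Theorem 2.** Suppose that there are infinitely many triples. Then $Q=H(u)q_l$ tends to infinity along them. Apply Lemma 1 to $\xi=\theta u$, and attach to each matrix the point $\mathbf x=(A,B/u,Cu,D)$. At the real place, take the forms
$$X_2+\theta(X_1-X_4)-\theta^2X_3,\qquad X_1-\theta X_3,\qquad X_4+\theta X_3,\qquad X_3.$$
Their values at $\mathbf x$ are $\ell_1/u$, $\ell_2$, $\ell_3$ and $u\ell_4$. At $p\in S$, take the four coordinates. Put
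$$(c_{\infty,i})=(b_1/u,\ b_2,\ b_3,\ ub_4),\qquad (c_{p,i})=(1,\ |u|_p^{-1},\ |u|_p,\ 1).$$
At each place these four numbers have product $1$. Lemma 1 provides four independent $S$-integral points that satisfy $|L_{v,i}|_v\le c_{v,i}$ for all $v$ and $i$.

Let $V\subset\mathbf Q^4$ be a subspace of least dimension $r$ containing the point attached to $M_lM_k^{-1}$ for infinitely many triples. Keep only these triples. Fix an integral basis of $V$, and complete it to a basis of $\mathbf Q^4$ with $4-r$ of the four points above. The determinant is a non-zero $S$-integer, so the product of its absolute values over $S\cup\{\infty\}$ is at least $1$.

By Laplace expansion, its absolute value at $v$ is $\ll\prod_{i\notin I_v}c_{v,i}$, where $I_v$ indexes some $r$ forms that are independent on $V$. Consequently,
$$\prod_v\prod_{i\in I_v}c_{v,i}\ll1.\tag{3}$$
This is a semistability property of the kind used in [9].

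Since $t_k\neq t_l$, the first real form does not vanish on $V$. Since $u\ge1$, the number $c_{\infty,1}$ is the least of the $c_{\infty,i}$. By the exchange lemma, we may therefore assume that $1\in I_\infty$ without spoiling (3). We may also assume that the sets $I_v$ do not depend on the triple. Then
$$\prod_v\prod_{i\in I_v}|L_{v,i}(\mathbf x)|_v\ll Q^{-\varepsilon},$$
while $H(\mathbf x)\le Q^{O(1)}$. Theorem A, applied in $V$, contradicts the minimality of $r$. ∎

We now prepare the proof of Theorem 1. Let $K\subset\mathbf C$ be a finite Galois extension of $\mathbf Q$ containing the roots and the coefficients of $\varphi$. Let $\Omega$ be the set of all conjugates of the roots, and $\Lambda$ the multiplicative group it generates. We may treat separately the residue classes of $n$ modulo the number of roots of unity in $K$. Hence we may assume that $\Lambda$ is torsion-free.

The group algebra $R=K[\Lambda]$ is a ring of Laurent polynomials. We identify its elements with power sums, $\chi\in\Lambda$ standing for the sequence $(\chi^n)$, and we write $f[\chi]$ for the coefficient of $\chi$ in $f$. By the Skolem–Mahler–Lech theorem, a non-zero element of $R$ vanishes for only finitely many $n$. Let $R_0$ be the subring spanned by the $\chi$ with $|\chi|=1$.

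Let $S$ be a finite set of places, containing the archimedean ones, such that $\Lambda$ consists of $S$-units. An archimedean place is given by $|y|_v=|\sigma y|^{d_v}$, with $\sigma\in\mathrm{Gal}(K/\mathbf Q)$ and $\sum d_v=1$. For such a place, put $\varphi_v=\sigma^{-1}\varphi$. This depends only on $v$, because $\varphi$ is real. For finite $v$, put $\varphi_v=0$. With $a(n)=\lfloor\varphi(n)\rfloor$, we have
$$|a(n)-\varphi_v(n)|_v\le1\qquad(v\in S).\tag{4}$$
Conjugate forms are used in the same way in [7].

By Northcott's theorem, we can fix $\delta>0$ such that
$$26\delta<h(\chi)\quad(\chi\in\Lambda,\ \chi\ne1),\qquad 26\delta<\bigl|\log|\chi|_v\bigr|\quad(\chi\in\Omega,\ v\in S,\ |\chi|_v\ne1).\tag{5}$$

To avoid repeated passages to subsequences, we fix a non-principal ultrafilter on the positive integers. Limits, and the words "almost all", refer to it. Sequences in $K$ that agree for almost all $n$ define the same *germ*. The germs form a field containing $R$, on which the Galois group acts termwise. Put
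$$\mu_v(y)=\lim\frac{\log|y(n)|_v}{n},\qquad \mu(y)=\lim\frac{\log|y(n)|}{n}.$$
Let $\mathcal H$ be the $K$-algebra spanned by the germs of sequences of $S$-integers of height $h=O(n)$. Germs with rational values that are independent over $\mathbf Q$ are also independent over $K$.

**Lemma 2.** *Let $V\subset\mathcal H$ be a finite-dimensional $K$-space, and let $\mathcal B_v$ be a basis of $V$ for each $v\in S$. Then*
$$\sum_{v\in S}\sum_{y\in\mathcal B_v}\mu_v(y)\ge0.$$

**Proof.** Choose a basis $y_1,\ldots,y_N$ of $V$ with $S$-integral values. Each $\mathcal B_v$ consists of independent linear forms in it. Suppose that the sum is negative. Then, for some $\varepsilon>0$ and almost all $n$, the point $(y_1(n),\ldots,y_N(n))$ satisfies the inequality of Theorem A. One of the finitely many subspaces contains almost all these points. This contradicts the independence of the $y_i$. ∎

In the next two lemmas, we multiply by a large set of monomials. This device is familiar from the theory of moving targets [18] and from work on $S$-units [6, 12]. For a finite set $\Delta\subset\Lambda$ containing $1$, let $\Delta^d$ be the set of products of $d$ of its elements. Its cardinality grows at most polynomially, so that
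$$\liminf_{d\to\infty}|\Delta^{d+4}|/|\Delta^d|=1.\tag{6}$$

**Lemma 3.** *Let $x_1,\ldots,x_N\in\mathcal H$, with $N\le4$, be integer-valued and linearly independent over $R$. Let $L_i=\sum_jf_{ij}x_j$. Assume either that $(f_{ij})$ is unipotent lower triangular with entries in $R$, or that it has entries in $R_0$ and non-zero determinant. Then $\sum_i\mu(L_i)\ge0$.*

**Proof.** Let $\Delta$ be a finite Galois-stable set containing $1$ and the roots of the $f_{ij}$, and put $\Delta_i=\Delta^{d+5-i}$. Let $V$ be the space with basis $\chi x_i$, where $1\le i\le N$ and $\chi\in\Delta_i$. It is Galois-stable.

Put $P_i=L_i$ in the first case, and $P_i=x_i$ in the second. The germs $\chi P_i$ with $\chi\in\Delta_i$ also form a basis of $V$. Grade $V$ by giving $\chi P_i$ the degree $\log|\chi|$. In both cases, the germs $\chi L_i$ with $\chi\in\Delta^d$ are independent elements of $V$, homogeneous of degree $\log|\chi|$. Complete them to a basis $\mathcal B$ by means of some of the $\chi P_i$. Two homogeneous bases have the same list of degrees, whence
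$$\sum_{y\in\mathcal B}\mu(y)\le\sum_i\sum_{\chi\in\Delta_i}\log|\chi|+|\Delta^d|\sum_i\mu(L_i)+O\bigl(|\Delta^{d+4}|-|\Delta^d|\bigr).$$
The implied constant does not depend on $d$.

Apply Lemma 2 with the basis $\sigma^{-1}\mathcal B$ at the archimedean place given by $\sigma$, and with the basis $(\chi x_i)$ at the finite places. The sets $\Delta_i$ are Galois-stable, so the terms $\log|\chi|_v$ cancel by the product formula. Divide by $|\Delta^d|$ and use (6). ∎

The heart of the proof is to establish the independence required by Lemma 3. Call $\varphi$ *nearly integral* if there exists $W\in R$ such that:

- $W$ takes rational values;
- the roots of $W$ are algebraic integers belonging to $\Omega$;
- $\varphi-W$ has no root of modulus greater than $1$.

**Lemma 4.** *Let $y_1,\ldots,y_m\in\mathcal H$, with $m\le4$, be integer-valued, linearly independent over $\mathbf Q$, and such that $\mu(y_i)\le2\delta$. Then they are linearly independent over $R$. If $\varphi$ is not nearly integral, then so are the $3m$ germs $y_ia^j$ with $0\le j\le2$.*

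**Proof.** Order the pairs $(j,i)$ lexicographically. Suppose that the germs $y_ia^j$ are dependent over $R$. Let $I$ be the shortest initial segment on which they are dependent, and let $(s,i_0)$ be its last pair. We must show that $s\ge1$ and that $\varphi$ is nearly integral.

Consider the free $R$-module on the symbols $Y_iX^j$, with $(j,i)\in I$, and its evaluation map $Y_iX^j\mapsto y_ia^j$. By the minimality of $I$, the kernel has rank one. A relation remains a relation after division by a common factor of its coefficients. Since $R$ is factorial, the kernel is therefore generated by a single element $E$.

For $v\in S$, put $Z_v=X-\varphi_v$. The elements $\chi Y_iZ_v^j$ form a $K$-basis of the module. Let $\nu_v$ be the largest value of $\log|\chi|_v$ among the terms of $E$ in this basis. We claim that
$$\sum_{v\in S}\nu_v\le26\delta.\tag{7}$$

Let $\Delta$ be a finite set containing $1$, the set $\Omega$, and the roots of the coefficients of $E$ in the basis $(Y_iX^j)$. Let $V$ be the $K$-span of the $\chi Y_iX^j$ with $(j,i)\in I$ and $\chi\in\Delta^{d+3-j}$. For each $v$, the elements $\chi Y_iZ_v^j$ with the same indices also form a basis of $V$. Put
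$$J=\{f\in R: fE\in V\},\qquad r=\dim_K J.$$
Since $J$ contains $\Delta^d$, we can choose $d$ by (6) so that
$$\dim V\le12\,|\Delta^{d+3}|\le13\,r.$$

For each $v$, choose a total order on $\Lambda$ that is compatible with multiplication and refines the comparison of the $|\chi|_v$. Let $\Gamma_v$ be the set of leading monomials of the non-zero elements of $J$. It has $r$ elements. We first check that
$$\sum_{v\in S}\sum_{\chi\in\Gamma_v}\log|\chi|_v\ge0.\tag{8}$$
Fix a set $\Gamma$ of $r$ monomials on which the coordinates of a basis of $J$ have a non-zero minor. Expand this minor for a basis whose leading monomials are the elements of $\Gamma_v$. A non-zero term gives a bijection from $\Gamma_v$ to $\Gamma$ that does not increase $|\cdot|_v$. Thus the sum over $\Gamma_v$ is at least the sum over $\Gamma$, and (8) follows from the product formula.

Now order the terms $\chi Y_iZ_v^j$ first by $\chi$, and then by $(j,i)$. The leading term of $fE$ is the product of those of $f$ and $E$. Delete from our basis of $V$ the $r$ leading terms of $JE$. The remaining elements map to a basis of the image of $V$ in $\mathcal H$.

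By (4), the number $\mu_v\bigl(y_i(a-\varphi_v)^j\bigr)$ is at most $2\delta d_v$ for archimedean $v$, and at most $0$ for finite $v$. Over the full basis of $V$, the terms $\log|\chi|_v$ cancel by the product formula. Lemma 2 therefore gives
$$0\le2\delta\dim V-\sum_{v\in S}\Bigl(r\nu_v+\sum_{\chi\in\Gamma_v}\log|\chi|_v\Bigr).$$
Together with (8), this proves (7).

Multiplying $E$ by an element of $\Lambda$ does not change the sum in (7). So we may assume that the monomial $1$ occurs in the coefficient of $Y_{i_0}X^s$. The coefficients of degree $s$ are the same in all our bases. Hence $0\le\nu_v\le26\delta$ for every $v$, and every $\chi$ occurring in one of these coefficients satisfies $h(\chi)\le\sum_v\nu_v\le26\delta$. By (5), these coefficients are constants. As the $y_i$ are independent over $K$, it follows that $s\ge1$.

Normalize the coefficient of $Y_{i_0}X^s$ to be $1$, and denote that of $Y_{i_0}X^{s-1}$ by $-s\psi$. The coefficient of $Y_{i_0}Z_v^{s-1}$ is then $s(\varphi_v-\psi)$. Since $\nu_v\le26\delta$, we deduce from (5) that
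$$\psi[\chi]=\varphi_v[\chi]\qquad(\chi\in\Omega,\ v\in S,\ |\chi|_v>1).\tag{9}$$

Let $W$ be the sum of the terms $\psi[\chi]\chi$ over the $\chi\in\Omega$ having a conjugate of modulus greater than $1$. At the finite places, (9) shows that the roots of $W$ are algebraic integers. At the archimedean places, it gives
$$W[\chi]=\sigma^{-1}\bigl(\varphi[\sigma\chi]\bigr)\qquad\text{whenever }\chi\in\Omega\text{ and }|\sigma\chi|>1.$$
This implies $W[\tau\chi]=\tau(W[\chi])$ for every automorphism $\tau$, so $W$ takes rational values. Taking $\sigma$ to be the identity, we see that $\varphi-W$ has no root of modulus greater than $1$. Thus $\varphi$ is nearly integral. ∎

**Proof of Theorem 1.** Assume (i), and let $\delta$ satisfy (5). Suppose that (2) fails for some $\varepsilon\in(0,\delta]$ and infinitely many $n$. We choose the ultrafilter so that one and the same of the following holds for almost all $n$. The indices depend on $n$, and $q_l\le e^{\delta n}$.

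(A) We have $t_l\le e^{-\varepsilon n}$. We then put $N=2$ and $\mathbf x=(p_l,q_l)$. We use the forms $\ell_1=p-q\xi$ and $\ell_2=q$, with $(b_1,b_2)=(1/q_l,q_l)$.

(B) We have $|t_k-t_l|\le e^{-\varepsilon n}$ with $k<l$. We then put $N=4$ and $\mathbf x=M_lM_k^{-1}$, and use the notation of Lemma 1.

In both situations,
$$|\ell_1(\mathbf x)|\ll e^{-\varepsilon n}b_1,\qquad |\ell_i(\mathbf x)|\ll b_i\quad(2\le i\le N).\tag{10}$$
Moreover, $\mathbf Z^N$ has a basis satisfying $|\ell_i|\le b_i$ for all $i$. In situation (A), it is formed by the columns of $M_l$.

We use primes for the corresponding objects attached to the fractional part of $\varphi(n)$. The tails and the denominators are unchanged. The entries of $\mathbf x'$, and those of the corresponding basis, are $O(e^{2\delta n})$.

*First case: $\varphi$ is not nearly integral.* In situation (A), we have $p_l=p_l'+aq_l$. Apply Lemma 4 to a $\mathbf Q$-basis extracted from the germs $q_l$ and $p_l'$. It shows that $q_l$ and $p_l$ are independent over $R$. Lemma 3, applied to $q_l$ and $p_l-\varphi q_l$, then contradicts (10).

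In situation (B), let $T=A+D$. The matrices $\mathbf x$ and $\mathbf x'$ are conjugate under the translation by $a$, which gives
$$C=C',\qquad T=A'+D',\qquad A=A'+Ca,\qquad B=B'+(D'-A')a-Ca^2.$$
Suppose that $f_1C+f_2T+f_3A+f_4B=0$ with $f_i\in R$. Apply Lemma 4 to a $\mathbf Q$-basis extracted from $A',B',C,D'$. As $C\neq0$, the coefficient of $a^2$ gives $f_4=0$, and then the coefficient of $a$ gives $f_3=0$.

If $C$ and $T$ are independent over $\mathbf Q$, we also get $f_1=f_2=0$. So $C,T,A,B$ are independent over $R$, and Lemma 3 applies to
$$C,\qquad T,\qquad A-\varphi C,\qquad B+2\varphi A-\varphi T-\varphi^2C.$$
These germs are $\ell_4$, $\ell_2+\ell_3$, $\ell_2$ and $\ell_1$. By (10), their product is $O(e^{-\varepsilon n})$, a contradiction.

Otherwise, $T=\lambda C$ for a rational constant $\lambda$, and $C,A,B$ are independent over $R$. We then apply Lemma 3 to
$$C,\qquad A-\varphi C,\qquad B+2\varphi A-(\lambda\varphi+\varphi^2)C.$$
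Their product is $O(e^{-\varepsilon n}/b_3)$, and $b_3\ge1$. This is again a contradiction.

*Second case: $\varphi$ is nearly integral.* The sequence $W$ has bounded denominators and satisfies a monic recurrence over $\mathbf Z$. Hence it is eventually periodic modulo one. The sequence $a-W$ is bounded and has bounded denominators, so its germ is a rational constant. By (5), there exists $\zeta\in R_0$ such that
$$\varphi(n)-a(n)=\zeta(n)+O(e^{-26\delta n})$$
for almost all $n$. Here $\zeta$ is, up to a rational constant, the part of $\varphi-W$ with roots of modulus $1$. By (i) and the periodicity of $W$ modulo one, $\zeta$ is not a rational or quadratic constant.

We work with $\mathbf x'$, and replace $\xi=\varphi(n)-a(n)$ by $\zeta(n)$ in the forms $\ell_i$. This changes their values at $\mathbf x'$, and at the basis vectors, by $O(e^{-24\delta n})$. Since $b_1\ge e^{-2\delta n}$, all our upper bounds persist up to constant factors. The forms now have coefficients in $R_0$, and these are bounded sequences.

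Let $V\subset\mathbf Q^N$ be the smallest subspace containing $\mathbf x'$ for almost all $n$. Let $w_1,\ldots,w_r$ be a basis of $V\cap\mathbf Z^N$, and write $\mathbf x'=\sum x_jw_j$. The germs $x_j$ are integer-valued, independent over $\mathbf Q$, and satisfy $\mu(x_j)\le2\delta$. By Lemma 4, they are independent over $R$.

The Laplace expansion that led to (3), used now at the real place alone, gives a set $I$ of $r$ indices with
$$\det\bigl(\ell_i(w_j)\bigr)_{i\in I,\ 1\le j\le r}\ne0\ \text{ in }R,\qquad\prod_{i\in I}b_i\ll1.\tag{11}$$
We can take the same set $I$ for almost all $n$.

The row $(\ell_1(w_j))_j$ is not zero in $R^r$. Indeed, $V$ contains a vector with $q\ne0$ in situation (A), or with $C\neq0$ in situation (B). If the row were zero, $\zeta$ would be a root of an integer polynomial of degree one or two. A Laurent polynomial with this property is a rational or quadratic constant, which has been excluded.

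As $b_1$ is the least of the $b_i$, an exchange allows us to assume that $1\in I$ in (11). Then $\prod_{i\in I}|\ell_i(\mathbf x')|\ll e^{-\varepsilon n}$. This contradicts the second case of Lemma 3, and proves (ii).

Conversely, suppose that $\varphi(n)$ tends to $\beta$ modulo one along a progression, with $\beta$ of degree at most two. On this progression, write $\varphi(n)-\beta=m_n+r_n$, with $m_n\in\mathbf Z$ and $r_n\to0$. The left-hand side satisfies a linear recurrence with integer coefficients. Applied to $(m_n)$, this recurrence yields integers tending to $0$. Hence $(m_n)$, and therefore $(r_n)$, eventually satisfies it. So $r_n$ decreases exponentially.

If $\beta$ is rational, then a tail $t_l$ with $q_l$ bounded is zero or exponentially small. If $\beta$ is quadratic, the same holds for $t_k-t_l$, for suitable fixed $k<l$. In either case (ii) fails. ∎

## 5. Proofs of Theorems 3 to 5

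We need a classical result of Pisot and Vijayaraghavan (see [17]).

**Theorem B.** *Let $\beta>1$ be algebraic and $\lambda>0$ be real. If the fractional parts of $\lambda\beta^n$ have only finitely many limit points, then $\beta$ is a Pisot number and $\lambda\in\mathbf Q(\beta)$.*

**Proof of Theorem 3.** Let $K$ be the Galois closure of $\mathbf Q(\alpha)$, and $m$ the number of roots of unity in $K$. Fix a residue class modulo $m$. Suppose that $\alpha^n$ converges modulo one along a progression $n=r'+m'j$ contained in this class. By Theorem B, $\alpha^{m'}$ is a Pisot number and $\alpha^{r'}\in\mathbf Q(\alpha^{m'})$.

Let $\sigma$ be an automorphism of $K$. If $\sigma$ moves $\alpha^{m'}$, then $|\sigma\alpha|<1$. If it fixes $\alpha^{m'}$, then it fixes $\alpha^{r'}$, and it also fixes $\alpha^m$, because $\sigma\alpha/\alpha$ is a root of unity in $K$. It follows that $\alpha^n$ is a Pisot number for every positive $n$ in the class.

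On each of the remaining classes, condition (i) holds, and Theorem 1 gives (2). For the last assertion, let $l$ be the largest index with $q_l\le q$. By the best approximation property of convergents,
$$\|q\alpha^n\|\ge|q_l\alpha^n-p_l|\ge\frac{t_l}{2q_l}\ge\frac{t_l}{2q}.$$
We conclude by using (2) with $\varepsilon/2$. ∎

**Proof of Theorem 4.** Let $\delta$ be given by Theorem 1 or Theorem 3, and put $c=\delta/\log(M+1)$. Under the assumption of (a), we have $q_l\le(M+1)^l\le e^{\delta n}$ for $l\le cn$. In particular, by (2), the expansion does not stop in this range. A word $U$ of length $j$ satisfies $q(U)^2\ge2^{j-1}$. By (1), a repeated block of length $\lceil\varepsilon n\rceil$ would give $|t_k-t_l|\le2^{1-\varepsilon n}$. This contradicts (2), used with $\varepsilon/2$, and proves (a).

In (b), the partial quotients of $\eta$ take finitely many values, so they are bounded by some $M$. The distance from $\eta$ to the endpoints of its continued fraction cylinder of order $j$ is therefore $\gg(M+1)^{-2j}$. Suppose that $\|\xi_n-\eta\|\le e^{-\varepsilon n}$ for infinitely many $n$. Then, for some $c'\in(0,c]$ and all large such $n$, the fractional parts of $\xi_n$ and $\eta$ share their first $\lfloor c'n\rfloor$ partial quotients.

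Let the integer $\kappa$ be a complexity constant for $\eta$, and put $j=\lfloor c'n/(\kappa+1)\rfloor$. Two of the first $\kappa j+1$ blocks of length $j$ coincide. They lie in the common prefix, and this contradicts (a). ∎

**Proof of Theorem 5.** First let $n$ run through integers for which $\alpha^n$ is not a Pisot number. Suppose that $z(\alpha^n)\le\kappa$ for infinitely many of them, and apply Theorem 3 with $\varepsilon=\delta/(2\kappa)$.

Consider a piece $U$ starting immediately after an index $l$ with $q_l\le e^{\delta n}$. If $U$ is a letter, then $q(U)\le1/t_l<e^{\varepsilon n}$. If it has an earlier occurrence, then (1) and (2) show that it is finite and that $q(U)<e^{\varepsilon n}$. Since $q_{l+|U|}\le2q_l\,q(U)$, induction on the pieces shows that the expansion ends at an index $L$ with
$$q_L\le(2e^{\varepsilon n})^\kappa\le e^{\delta n}.$$
But then $t_L=0$, contrary to (2).

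It remains to treat the case where $\alpha^n$ is an irrational Pisot number that is not a unit. Then $\alpha$ is a quadratic Pisot number, with conjugate $\alpha'$, say. The number $\beta=1/|\alpha'|>1$ is not an algebraic integer, so none of its powers is a Pisot number. By the first part, $z(\beta^n)$ tends to infinity.

The fractional part of $\alpha^n$ is $\beta^{-n}$ or $1-\beta^{-n}$. Hence, for large $n$, the word of $\beta^n$ is obtained from that of $\alpha^n$ by deleting the first one or two letters. Deleting the first letter of a word at most doubles $z$, since it suffices to split off the first letter of each piece. Thus $z(\alpha^n)\ge z(\beta^n)/4$, and the theorem follows. ∎

## References

[1] B. Adamczewski & Y. Bugeaud, *On the complexity of algebraic numbers II. Continued fractions*, Acta Math. 195 (2005), 1–20.

[2] J.-P. Allouche & J. Shallit, Automatic Sequences: Theory, Applications, Generalizations, Cambridge University Press, 2003.

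[3] E. Bombieri & W. Gubler, Heights in Diophantine Geometry, Cambridge University Press, 2006.

[4] Y. Bugeaud, *Automatic continued fractions are transcendental or quadratic*, Ann. Sci. Éc. Norm. Supér. (4) 46 (2013), 1005–1022.

[5] Y. Bugeaud, *On the binary representation of powers of 3*, arXiv:2608.23017 (2026).

[6] P. Corvaja & U. Zannier, *Finiteness of integral values for the ratio of two linear recurrences*, Invent. Math. 149 (2002), 431–451.

[7] P. Corvaja & U. Zannier, *On the rational approximations to the powers of an algebraic number: solution of two problems of Mahler and Mendès France*, Acta Math. 193 (2004), 175–191.

[8] P. Corvaja & U. Zannier, *On the length of the continued fraction for values of quotients of power sums*, J. Théor. Nombres Bordeaux 17 (2005), 737–748.

[9] G. Faltings & G. Wüstholz, *Diophantine approximations on projective spaces*, Invent. Math. 116 (1994), 109–138.

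[10] A. Kulkarni, N. M. Mavraki & K. D. Nguyen, *Algebraic approximations to linear combinations of powers: an extension of results by Mahler and Corvaja–Zannier*, Trans. Amer. Math. Soc. 371 (2019), 3787–3804.

[11] A. Lempel & J. Ziv, *On the complexity of finite sequences*, IEEE Trans. Inform. Theory 22 (1976), 75–81.

[12] A. Levin, *Greatest common divisors and Vojta's conjecture for blowups of algebraic tori*, Invent. Math. 215 (2019), 493–533.

[13] K. Mahler, *On the fractional parts of the powers of a rational number (II)*, Mathematika 4 (1957), 122–124.

[14] M. Mendès France, *Quelques problèmes relatifs à la théorie des fractions continues limitées*, Séminaire Delange–Pisot–Poitou 13 (1971–1972), exposé 2.

[15] M. Mendès France, *Remarks and problems on finite and periodic continued fractions*, Enseign. Math. 39 (1993), 249–257.

[16] P. S. Nair, V. Kumar & S. S. Rout, *Algebraic approximations to linear combinations of S-units*, arXiv:2506.02898 (2025).

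[17] C. Pisot, *Répartition (mod 1) des puissances successives des nombres réels*, Comment. Math. Helv. 19 (1946), 153–160.

[18] M. Ru & P. Vojta, *Schmidt's subspace theorem with moving targets*, Invent. Math. 127 (1997), 51–65.
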